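\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\del{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Fixed points of non-wandering surface homeomorphisms]{Sharp lower bounds on fixed points of non-wandering surface homeomorphisms in each mapping class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least number of fixed points of a homeomorphism without wandering points in each mapping class of a compact oriented surface of negative Euler characteristic. It equals the number found by Cotton-Clay for area-preserving diffeomorphisms, so his generalization of the Poincar\'e-Birkhoff theorem needs neither smoothness nor an invariant area. For chain recurrent homeomorphisms the minimum is in general smaller, and we compute it as well. For measure-preserving homeomorphisms we give larger bounds depending on the flux, which are sharp in every Hamiltonian isotopy class of small flux. They can fail to be sharp for large flux: on the one-holed torus we find the exact nondegenerate minimum for every flux, and it is unbounded. The lower bounds come from transverse foliations on the cover associated to a Nielsen class.
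\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Results}

Let $\Sigma$ be a compact connected oriented surface of negative Euler characteristic, with or without boundary. Using Floer homology, Cotton-Clay \cite{c2} found the least number of fixed points of an area-preserving diffeomorphism in each mapping class of $\Sigma$. We prove that the same bounds hold for every homeomorphism without wandering points. We then study what happens when this hypothesis is weakened to chain recurrence, and when it is strengthened by prescribing an invariant measure and a flux.

As in \cite{c2}, our maps preserve orientation and have no fixed points on $\del\Sigma$, and a mapping class $h$ is an isotopy class of such maps. Each Nielsen class $\eta$ of fixed points has an index $\ind(\eta)$ which is invariant under isotopy. Put
$$N(h)=\#\{\eta:\ind(\eta)\neq0\},\qquad R(h)=\sum_\eta|\ind(\eta)|.$$
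Every map in $h$ has at least $N(h)$ fixed points, and at least $R(h)$ if they are nondegenerate.

The additional fixed points of conservative maps are read off from the Nielsen-Thurston standard form $\phi$ of $h$, recalled in \S\ref{standard}. A \emph{fixed component} is a piece $S$ of the decomposition on which $\phi$ is the identity. This includes the annuli lying between parallel Dehn twists. We call $S$ \emph{one-sided} if it has boundary, abuts no pseudo-Anosov piece, and $\phi$ twists in the same direction at all of its boundary curves. We call $S$ \emph{separating} if $H_1(S)\to H_1(\Sigma,\del\Sigma)$ is zero; that is, $S$ has genus zero and each of its boundary curves separates $\Sigma$. Let $A$ be the number of one-sided separating components, and let $B$ be the number of annuli among them.

In this notation, \cite[Theorems 1.1 and 1.2]{c2} state that the minimum number of fixed points of an area-preserving diffeomorphism in $h$ is $N(h)+A+B$, and that it is $R(h)+2A$ if the fixed points are required to be nondegenerate.\footnote{Numbering refers to the 2010 arXiv version. There $B$ is described as the number of fixed annuli. Only the separating ones should be counted, since the constructions of that paper remove the others.}

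A homeomorphism is \emph{non-wandering} if every nonempty open set meets one of its forward iterates. Our main result is the following.

\begin{thm}\label{main}
Every non-wandering homeomorphism $f$ in the mapping class $h$ satisfies
$$\#\Fix(f)\ \geq\ N(h)+A+B.$$
If $\Fix(f)$ is finite, then
$$\sum_{x\in\Fix(f)}|\ind(f,x)|\ \geq\ R(h)+2A,$$
and the Nielsen class of each one-sided separating component contains a fixed point of positive index and one of negative index. Both bounds are sharp for every $h$.
\end{thm}

Area-preserving maps are non-wandering and nondegenerate fixed points have index $\pm1$, so this contains both lower bounds of \cite{c2}. For example, on a closed surface, a non-wandering homeomorphism isotopic to the $k$th power of a separating Dehn twist, $k\ne0$, has at least $2|k|$ fixed points, while $N(h)=2$. Theorem \ref{main} extends \cite{c2} in the way that the topological theorems of Carter \cite{ca} and Franks \cite{f1,f2} extend the Poincar\'e-Birkhoff theorem.

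The next weaker standard hypothesis is that every point be chain recurrent. Carter showed on the annulus that a weaker hypothesis can lose a fixed point. Here exactly $A$ fixed points are lost.

\begin{thm}\label{chain}
The minimum number of fixed points of a chain recurrent homeomorphism in $h$ is $N(h)+B$.
\end{thm}

Suppose now that $f$ preserves a finite Borel measure of full support. For each fixed component $S$ there is then a homomorphism $\Flux_f:H_1(S)\to\RR$, defined in \S\ref{flux}, which vanishes if $S$ is separating. Let $A_f$ be the number of one-sided components, of any genus, on which it vanishes. Let $B_f$ be the number of annuli among them.

\begin{thm}\label{fluxthm}
Let $f\in h$ be a homeomorphism preserving a finite Borel measure of full support. Then $\#\Fix(f)\geq N(h)+A_f+B_f$, and if $\Fix(f)$ is finite, then $\sum_x|\ind(f,x)|\geq R(h)+2A_f$.

Suppose $h$ is not the identity class of a closed surface. Then in every Hamiltonian isotopy class of sufficiently small flux relative to $\phi$, each bound is attained by an area-preserving diffeomorphism, the second by one with nondegenerate fixed points.
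\end{thm}

The excluded class is the setting of the Arnold conjecture, which for surface homeomorphisms is due to Matsumoto \cite{m}; see also \cite{f4,l1}. For smooth maps with nondegenerate fixed points, the lower bound $R(h)+2A_f$ can also be extracted from the Floer homology computations of \cite{c2}.

One would like these bounds to be sharp in every Hamiltonian isotopy class. This is false. Let $\Sigma$ be the one-holed torus of area one, and let $h$ be the class of a flow which turns $\del\Sigma$ through less than a full turn. Here the flux is a class $\xi\in H^1(\Sigma;\RR)$, and for $\xi\ne0$ Theorem \ref{fluxthm} predicts a single fixed point. Put $d(\xi)=d$ if $\xi$ is $d>0$ times a primitive integral class, and $d(\xi)=0$ otherwise.

\begin{thm}\label{torus}
In this mapping class, the minimum number of fixed points of an area-preserving diffeomorphism with nondegenerate fixed points and flux $\xi$ is
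$$\left\{\begin{array}{cl}3&\xi=0,\\ 1+4\lfloor d(\xi)\rfloor&\xi\neq0.\end{array}\right.$$
\end{thm}

The additional fixed points are of the kind found in Franks's realization theorems for rotation vectors on the torus \cite{f3}. We do not determine the minimum for large flux in other mapping classes.

All of the lower bounds come from one alternative, Theorem \ref{alternative}. On the cover associated to a one-sided component, either the extra fixed points exist, or there is a closed curve which orbits cross in one direction only. The proof follows the strategy of Le Calvez's proof of the Arnold conjecture \cite{l1}, which shows that a transverse foliation is gradient-like. Annular covers of Dehn twists were used in a related way in \cite{ls,l3} to find periodic orbits. Our cover is infinite, and the lifted map need not be non-wandering. We get around this by summing over the sheets, which turns the curve into a bounded Lyapunov function on $\Sigma$ itself.

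\subsection{Organization of the paper}

In \S\ref{background} we recall standard forms, build the cover associated to a one-sided component, define flux, and state the results we need on transverse foliations.

In \S\ref{barriers} we prove the alternative just described.

In \S\ref{surfaces} we deduce the lower bounds of Theorems \ref{main} and \ref{fluxthm}, and we construct maps attaining them.

In \S\ref{further} we prove Theorems \ref{chain} and \ref{torus}.

\section{Standard forms, Nielsen classes, flux, and transverse foliations}\label{background}

\subsection{Standard form maps}\label{standard}

Fix an area form on $\Sigma$. Each mapping class $h$ contains an area-preserving diffeomorphism $\phi$ in \emph{standard form} \cite{jg,c1}, \cite[\S4.1]{c2}. It preserves a finite union of disjoint annuli, on which its first return maps are twists or flip-twists. On the remaining pieces the first return maps are periodic or smoothed pseudo-Anosov. A multiple twist is spread over parallel annuli which twist in the same direction and are separated by fixed annuli. Fixed components lie in $\Int\Sigma$.

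Let $C$ be a boundary curve of a fixed component $S$, oriented as the boundary of $S$. Leave $S$ through $C$ and pass through twist annuli and fixed annuli until reaching either $\del\Sigma$ or the boundary of a non-annular piece $Y$. The \emph{twist coefficient} $\tau(C)$ is the number of turns through which $\phi$ rotates this last curve relative to $C$. If $Y$ is pseudo-Anosov, the rotation is that of its prongs. We have $\tau(C)=0$ exactly when $S$ abuts a pseudo-Anosov piece along $C$. Otherwise $C$ bounds a twist annulus, whose direction is the sign of $\tau(C)$. Thus $S$ is one-sided when $\del S\neq\emptyset$ and the $\tau(C)$ are all positive or all negative.

We use the following facts. Hamiltonians are taken to be constant on each boundary component.

\begin{prop}[{\cite[\S\S4.1, 4.3 and 5]{c2}}]\label{known}
\ 
\begin{enumerate}
\item Each one-sided component $S$ is an entire Nielsen class $\eta_S$ of $\phi$, and $\ind(\eta_S)=\chi(S)$.
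\item Suppose $h$ is not the identity class of a closed surface. There are maps $\phi_1,\phi_2\in h$, Hamiltonian isotopic to $\phi$ and equal to $\phi$ near the one-sided components, with the following property. In each Nielsen class $\eta$ other than the $\eta_S$, the map $\phi_1$ has exactly $|\ind(\eta)|$ fixed points, all nondegenerate, and $\phi_2$ has exactly $\min(1,|\ind(\eta)|)$ fixed points.
\end{enumerate}
\end{prop}

For a homeomorphism $f\in h$, we always let $(f_t)$ denote an isotopy in $h$ from $f_0=\phi$ to $f_1=f$.

\subsection{The cover associated to a Nielsen class}

Let $P$ be an oriented surface with universal cover $\tilde P$, and let $g$ be a homeomorphism of $P$. A lift $\tilde g$ is \emph{natural} if it is the endpoint of the lift, starting at the identity, of an isotopy from the identity to $g$. Such a lift commutes with the deck transformations. Write $Z(\tilde g)\subset P$ for the image of $\Fix(\tilde g)$. We call $\tilde g$ \emph{one-sided} if it moves every point of $\del\tilde P$ strictly forward for the boundary orientation, or every point strictly backward. This condition is vacuous if $P$ is closed.

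\begin{lemma}\label{cover}
Let $S$ be a one-sided component and $f\in h$. There are a compact surface $\hat S$ obtained by adding collars to $S$, a covering $p:\Int\hat S\to\Int\Sigma$ extending the inclusion of $S$, and an isotopy $(\hat f_t)$ of $\hat S$ covering $(f_t)$ over the interior, such that:
\begin{enumerate}
\item $\hat f_0$ is the identity on $S$;
\item $\hat f=\hat f_1$ has a one-sided natural lift $\tilde f$, obtained by lifting $(\hat f_t)$ from the lift of $\hat f_0$ which is the identity over $S$;
\item $p$ maps $Z(\tilde f)$ bijectively onto the fixed points of $f$ in $\eta_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\Sigma$ a hyperbolic metric with geodesic boundary. Adding the limit set to the universal cover $\tilde\Sigma$ gives a closed disk $D$. Choose a component $\tilde S$ of the preimage of $S$, with stabilizer $G\cong\pi_1(S)$, and let $\Lambda\subset\del D$ be the limit set of $G$. Put $\hat S=(D\setminus\Lambda)/G$.

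Let $\tilde\phi$ be the lift which is the identity on $\tilde S$, and lift $(f_t)$ to $(\tilde f_t)$ starting at $\tilde\phi$. These maps commute with $G$ and extend continuously to $D$. They all agree on the limit set of $\pi_1(\Sigma)$, and they fix $\Lambda$ pointwise. They therefore descend to an isotopy $(\hat f_t)$ satisfying (1). Since $\tilde f=\tilde f_1$ commutes with $G$, the map $\hat f$ is homotopic, hence isotopic \cite{e}, to the identity, and $\tilde f$ is natural. (If $\hat S$ is an annulus, correct the isotopy by full rotations.)

A component $J$ of $\del D\setminus\Lambda$ corresponds to a boundary curve $C$ of $S$. Let $T$ be the positive generator of its stabilizer. We claim that $\tilde\phi$ has translation number $\tau(C)$ on $J$, relative to $T$. This is clear if $C$ leads to $\del\Sigma$, as $J$ is then a boundary line of $\tilde\Sigma$. Otherwise $C$ leads to a piece $Y$; let $\tilde Y$ be the lift reached from $\tilde S$ in the direction of $J$. There are $e\in J$ and integers $k,n$ with $\tilde\phi^n(e)=T^k(e)$ and $k/n=\tau(C)$. Indeed, for $Y$ periodic take any limit point of $\tilde Y$ in $J$, and for $Y$ pseudo-Anosov take the endpoint of a prong. This proves the claim.

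So $\tilde\phi$ moves all of $J$ in the direction given by the sign of $\tau(C)$. No $\tilde f_t$ has a fixed point in $J$, because it agrees with $\tilde\phi$ at limit points and $f_t$ has no fixed point on $\del\Sigma$. By continuity $\tilde f$ moves $J$ in the same direction, which gives (2).

By definition, the fixed points in $\eta_S$ are the images of the fixed points of $\tilde f$ in $\tilde\Sigma$. If two of the latter differ by a deck transformation $T'$, then $T'$ commutes with $\tilde f$. It then preserves $\Fix(\tilde f)\cap\del D=\Lambda$, so $T'\in G$. This gives (3).
\end{proof}

\subsection{Flux}\label{flux}

Let $S$ be a fixed component and $\alpha\in H_1(S;\ZZ)$. Choose a continuous map $\theta:\Sigma\to\RR/\ZZ$ which vanishes outside a compact subset of $\Int S$ and represents the Poincar\'e dual of $\alpha$ in $H^1_c(\Int S;\ZZ)$. Then $\theta\circ\phi=\theta$. Let $\Delta_\theta(x)\in\RR$ be the increment of $\theta$ along the path $t\mapsto f_t(x)$. It does not depend on the isotopy, since $\pi_1(\Sigma)$ has trivial center. If $f$ preserves a finite measure $\mu$, put
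$$\Flux_f(\alpha)=\int_\Sigma\Delta_\theta\,d\mu.$$
Changing $\theta$ by a real function $b$ supported in $\Int S$ changes $\Delta_\theta$ by $b\circ f-b$, so this is well defined. If $f=\phi\circ\psi$, where $\psi$ is the endpoint of an area-preserving isotopy with flux $\xi\in H^1(\Sigma;\RR)$ in the usual sense, then $\Flux_f=\xi|_S$, up to a sign convention.

If $S$ is separating, then $\theta$ lifts to a continuous function $u:\Sigma\to\RR$. The function $u\circ\phi-u$ is continuous, integer-valued, and zero on $S$, so it vanishes. Hence
\begin{equation}\label{exact}
\Delta_\theta=u\circ f-u.
\end{equation}

\subsection{Transverse foliations of Le Calvez}

The next statement combines the existence of maximal isotopies \cite[Corollary 1.3]{bcl}, the equivariant foliated Brouwer theorem \cite{l1}, and two local results from \cite{l2}. The latter are restated in \cite[\S2.5]{y}.

\begin{thm}[{\cite{bcl,l1,l2}}]\label{foliation}
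Let $Q$ be a closed connected oriented surface and $E\subset Q$ a finite set, and suppose $M=Q\setminus E$ has $\chi(M)\le0$. Let $g$ be a homeomorphism of $M$ with a natural lift $\tilde g$ such that $Z(\tilde g)$ is finite. Then there are a subset $X\subset Z(\tilde g)$ and an oriented topological foliation $\FF$ of $M\setminus X$ such that:
\begin{enumerate}
\item Each $y\in M\setminus X$ is joined to $g(y)$ by a path $\gamma_y$ in $M\setminus X$ which everywhere crosses the leaves from right to left, and whose lifts to $\tilde M$ join $\tilde y$ to $\tilde g(\tilde y)$.
\item If $U$ is a neighborhood of $x\in X\cup E$, then $\gamma_y$ can be chosen inside $U$ for all $y$ close enough to $x$.
\item If $x\in X$ and $\ind(\FF,x)\neq1$, then $\ind(g,x)=\ind(\FF,x)$.
\end{enumerate}
\end{thm}

We regard the leaves as the nonconstant orbits of a continuous flow on $Q$ whose rest points, or \emph{singularities}, are the points of $X\cup E$.

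\section{Bounds on fixed points in the absence of barriers}\label{barriers}

\subsection{Barriers}

Let $\tilde g$ be a natural lift of a homeomorphism $g$ of an oriented surface $P$. Let $\Gamma$ be an oriented simple closed curve in $\Int P$, with preimage $\tilde\Gamma\subset\tilde P$. Choose a locally constant function $w:\tilde P\setminus\tilde\Gamma\to\ZZ$ which increases by one on crossing $\tilde\Gamma$ from right to left. Extend it over $\tilde\Gamma$ by the larger adjacent value to get $w^+$, and by the smaller to get $w^-$. Then $w^+$ is upper semicontinuous and $w^-$ is lower semicontinuous. Deck transformations change these functions by constants, so
$$c_\Gamma=w^+\circ\tilde g-w^+$$
descends to $P$.

\begin{defn}
The curve $\Gamma$ is a \emph{barrier} for $\tilde g$ if $w^-(\tilde g(\tilde y))\geq w^+(\tilde y)$ whenever $\tilde g(\tilde y)\neq\tilde y$.
\end{defn}

\begin{lemma}\label{positive}
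If $\Gamma$ is a barrier and $Z(\tilde g)$ is finite, then $c_\Gamma\geq0$ everywhere, and $c_\Gamma\geq1$ on a nonempty open set.
\end{lemma}

\begin{proof}
The first claim is immediate. Take $\tilde y_0\in\tilde\Gamma$ not fixed by $\tilde g$, and put $k=w^+(\tilde y_0)$. By lower semicontinuity, $w^-\circ\tilde g\geq k$ near $\tilde y_0$. Just to the right of $\tilde\Gamma$ we have $w^+=k-1$.
\end{proof}

\subsection{Fixed point bounds}

\begin{thm}\label{alternative}
Let $P$ be a compact connected oriented surface with $\chi(P)\leq0$. Put $m=1$ if $P$ has boundary and $m=2$ if $P$ is closed. Let $\tilde g$ be a one-sided natural lift of a homeomorphism $g$ of $P$. Suppose that $Z=Z(\tilde g)$ is finite and that $\tilde g$ has no barrier. Then $Z$ contains points of both positive and negative index, and
$$\sum_{x\in Z}|\ind(g,x)|\ \geq\ |\chi(P)|+2m.$$
\end{thm}

We first remove the boundary. Attach a collar $\RR/\ZZ\times[0,\infty)$ to each boundary circle, obtaining a surface $M$ without boundary. Extend $g$ so that it preserves each circle $C_r=\RR/\ZZ\times\{r\}$, by interpolating linearly between its boundary lift and the half turn in the same direction. Thus $g$ is a half turn on $C_r$ for $r\ge1$, and $\tilde g$ acquires no new fixed points. Let $Q$ be the closed surface obtained by adding the set $E$ of ends of $M$. If $P$ is closed, then $Q=M=P$. Take $X$ and $\FF$ as in Theorem \ref{foliation}.

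The theorem follows from the next four lemmas, in which we keep its hypotheses.

\begin{lemma}\label{collar}
The extended map has no barrier in $M$.
\end{lemma}

\begin{proof}
A barrier contained in $\Int P$ would be a barrier for the original map. So suppose a barrier $\Gamma$ meets a closed collar, and let $C_r$ be the outermost circle of that collar which it meets. Let $\tilde C$ be a lift of $C_r$. It is invariant under $\tilde g$ and contains no fixed point.

Beyond $\tilde C$ the function $w$ is a constant $k$, so $w^-\le k\le w^+$ on $\tilde C$. For $\tilde y\in\tilde C$ we get
$$k\geq w^-(\tilde g(\tilde y))\geq w^+(\tilde y)\geq k.$$
As $\tilde g$ maps $\tilde C$ onto itself, $w^+=w^-=k$ on $\tilde C$. This contradicts $\Gamma\cap C_r\ne\emptyset$.
\end{proof}

We will produce barriers as follows. Suppose $\Gamma\subset M$ is an oriented simple closed curve, and the paths $\gamma_y$ can be chosen to cross $\Gamma$ from right to left wherever they meet it, including at their endpoints. Following $w$ along a lift of $\gamma_y$ shows that $\Gamma$ is a barrier.

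\begin{lemma}\label{closing}
Every leaf of $\FF$ converges to a singularity in each direction.
\end{lemma}

\begin{proof}
Limit sets are nonempty and connected, so it suffices to show that they contain no regular point. Suppose the regular point $z$ lies in a limit set of a leaf $\lambda$. Choose coordinates $(a,v)$ centered at $z$ in which the leaves are horizontal and oriented by $a$, and transverse paths have $v$ increasing. Put $W_\epsilon=[-\epsilon,\epsilon]^2$.

We claim that for some $\epsilon>0$ the paths $\gamma_y$ can all be chosen to be vertical inside $W_{2\epsilon}$. By compactness of $Q$, it is enough to do this for $y$ in a neighborhood of a given point $y_0\in Q$. If $y_0$ is singular, Theorem \ref{foliation}(2) gives paths which avoid a neighborhood of $z$.

If $y_0$ is regular, then $\gamma_{y_0}$ passes through $z$ finitely many times, and we straighten it to be vertical near each of those times. For $y$ near $y_0$, we obtain $\gamma_y$ by changing only short initial and final pieces of $\gamma_{y_0}$. If $y_0\neq z$, the initial change takes place away from $z$. If $y_0=z$, let $\gamma_y$ rise vertically from $y$ to a fixed height before joining $\gamma_{y_0}$. Treat the final piece in the same way. This proves the claim.

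Now take two consecutive passages of $\lambda$ through $W_\epsilon$. The leaf exits at a point $(\epsilon,v_1)$ and next enters at a point $(-\epsilon,v_2)$. Close up this piece of $\lambda$ by the straight segment from $(-\epsilon,v_2)$ to $(\epsilon,v_1)$. The result is a simple closed curve $\Gamma$ which is part of a leaf outside $W_\epsilon$ and a graph over the $a$-axis inside it. Every $\gamma_y$ crosses it only from right to left. So $\Gamma$ is a barrier, contrary to Lemma \ref{collar}.
\end{proof}

\begin{lemma}\label{ends}
After reversing the flow if necessary, every $e\in E$ is a sink, and no leaf issues from $e$.
\end{lemma}

Here a \emph{sink} is an asymptotically stable rest point, and a \emph{source} is a sink of the reversed flow. Both have index one.

\begin{proof}
Let $U$ be a small disk about $e$. A point $y\neq e$ close to $e$ has period two, and by Theorem \ref{foliation}(2) we may take the loop $\gamma=\gamma_y\gamma_{g(y)}$ inside $U\setminus\{e\}$. It is freely homotopic in $M$ to a circle about $e$, traversed in the direction of the boundary rotation. Since $\chi(M)\le 0$, it winds once about $e$ in $U$. Since $\tilde g$ is one-sided, the sign of this winding is the same for all ends.

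Let $\delta$ be the winding number function of $\gamma$ in $U$, extended by zero outside $U$. Leaves cross $\gamma$ in one direction only, so $\delta$ is monotone along them, always in the same sense. For one direction of the flow, which is the same for all $e$ and $U$, a half-leaf starting near $e$ therefore never reaches a point where $\delta=0$. So it stays in $U$, and by Lemma \ref{closing} it converges to $e$. A leaf issuing from $e$ would lie in every such $U$, which is impossible.
\end{proof}

\begin{lemma}\label{source}
The set $X$ contains a source. If $P$ is closed, it also contains a sink.
\end{lemma}

\begin{proof}
Form the directed graph whose vertices are the singularities and whose edges are the leaves. Suppose it has a directed cycle. A shortest one is a simple closed curve, and it avoids $E$ by Lemma \ref{ends}. The paths $\gamma_y$ avoid its vertices and cross its edges in one direction. So with a suitable orientation it is a barrier, contrary to Lemma \ref{collar}.

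The graph thus has no directed cycle. Following edges backward from any leaf, we reach a vertex $x$ with an outgoing edge and no incoming edge. By Lemma \ref{ends}, $x\in X$.

Let $U$ be a small closed disk about $x$. Suppose there are points $y_n\to x$ whose backward half-leaves leave $U$, and let $b_n\in\del U$ be their first exit points. The exit times tend to infinity, so the forward half-leaf of any limit point of $(b_n)$ stays in $U$. By Lemma \ref{closing} it converges to $x$, giving an incoming edge. This is impossible. Hence backward half-leaves starting near $x$ stay in $U$ and converge to $x$, so $x$ is a source. If $E=\emptyset$, the same argument for the reversed flow gives a sink in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alternative}]
Each end has index one for $\FF$, and $\chi(Q)=\chi(P)+\#E$. The Poincar\'e-Hopf formula gives $\sum_{x\in X}\ind(\FF,x)=\chi(P)$. Let $k$ be the number of points of $X$ at which $\FF$ has index one, and let $Z_-$ consist of the other points of $X$. Lemma \ref{source} gives $k\geq m$, and Theorem \ref{foliation}(3) gives
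$$\sum_{x\in Z_-}\ind(g,x)=\chi(P)-k<0.$$
The Nielsen class $Z$ corresponds under isotopy to the fixed point set of the identity, so its total index is $\chi(P)$. Hence
$$\sum_{x\in Z\setminus Z_-}\ind(g,x)=k>0.$$
These two formulas give the result.
\end{proof}

\section{Bounds on fixed points for surface homeomorphisms}\label{surfaces}

\subsection{Summing a barrier over the sheets}

Let $S$ be a one-sided component and $f\in h$, and use the notation of Lemma \ref{cover}.

\begin{lemma}\label{push}
Suppose $Z(\tilde f)$ is finite and $\Gamma$ is a barrier for $\tilde f$. Let $\theta$ be dual to $\alpha=[\Gamma]\in H_1(\hat S)=H_1(S)$. Then there are bounded functions $v^-\le v^+$ on $\Sigma$, respectively lower and upper semicontinuous and congruent to $-\theta$ modulo $\ZZ$, such that:
\begin{enumerate}
\item $\Delta_\theta+v^+\circ f-v^+$ is nonnegative, and is at least one on a nonempty open set;
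\item if $Z(\tilde f)=\emptyset$, then $\Delta_\theta+v^-\circ f-v^+\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $a$ with compact support in $\Int\hat S$, define
$$p_*a(x)=\sum_{p(y)=x}a(y),$$
with value zero on $\del\Sigma$. The number of nonzero terms is bounded. So $p_*$ preserves boundedness and semicontinuity, and it satisfies $p_*(a\circ\hat f)=(p_*a)\circ f$.

Let $\hat\theta:\hat S\to\RR/\ZZ$ equal $\theta$ on $S$ and zero on the collars, so that $p_*\hat\theta=\theta$. Let $\tilde\theta$ be a real lift of $\hat\theta$ to the universal cover. The function $\hat\Delta=\tilde\theta\circ\tilde f-\tilde\theta$ descends to $\hat S$. By Lemma \ref{cover}(1) and (2), $\hat\Delta(y)$ is the increment of $\hat\theta$ along $t\mapsto\hat f_t(y)$. In particular it has compact support in $\Int\hat S$. Each $\hat f_t$ maps the fiber over $x$ bijectively to the fiber over $f_t(x)$, so
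$$\sum_{p(y)=x}\hat\theta(\hat f_t(y))=\theta(f_t(x)).$$
Taking increments in $t$ gives $p_*\hat\Delta=\Delta_\theta$.

We fix the sign of duality so that $\tilde\theta$ and $w$ both measure intersection with $\alpha$. They then have the same increment along every lift of a loop in $\hat S$, and along every lift of an arc with endpoints on $\del\hat S$. So $b^\pm=w^\pm-\tilde\theta$ descend to bounded semicontinuous functions on $\hat S$, which take a single integer value near $\del\hat S$. Adding a constant to $w$, we make this value zero. Put $v^\pm=p_*b^\pm$.

We have $c_\Gamma=\hat\Delta+b^+\circ\hat f-b^+$. Applying $p_*$ and Lemma \ref{positive} gives (1). If $Z(\tilde f)=\emptyset$, the barrier inequality says that $\hat\Delta+b^-\circ\hat f-b^+\geq0$ everywhere. Applying $p_*$ gives (2).
\end{proof}

\begin{prop}\label{extra}
Let $S$ be one-sided, and suppose $f$ has finitely many fixed points in $\eta_S$. Assume one of the following:
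\begin{enumerate}
\item $f$ is non-wandering and $S$ is separating;
\item $f$ preserves a finite Borel measure $\mu$ of full support, and $\Flux_f$ vanishes on $H_1(S)$.
\end{enumerate}
Then $\eta_S$ contains fixed points of both positive and negative index, and the absolute values of its indices sum to at least $|\chi(S)|+2$.
\end{prop}

\begin{proof}
The covering $p$ preserves fixed point indices. By Lemma \ref{cover} and Theorem \ref{alternative}, it therefore suffices to show that $\tilde f$ has no barrier. Suppose it has one, and apply Lemma \ref{push}(1).

In case (1), equation \eqref{exact} shows that the bounded function $L=u+v^+$ satisfies $L\circ f\geq L$ everywhere, and $L\circ f\geq L+1$ on a nonempty open set $V$. Recurrent points of a non-wandering homeomorphism are dense, so some forward orbit visits $V$ infinitely often. Then $L$ is unbounded along this orbit, a contradiction.

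In case (2), integrating against $\mu$ gives $\Flux_f(\alpha)>0$, again a contradiction.
\end{proof}

We now sum over Nielsen classes, assuming as we may that $\Fix(f)$ is finite. Every class $\eta$ contributes at least $|\ind(\eta)|$ to the sum of absolute indices, and contains a fixed point if $\ind(\eta)\neq0$. By Proposition \ref{known}(1), the classes $\eta_S$ are distinct and have index $\chi(S)$. Each one covered by Proposition \ref{extra} therefore adds at least two to the bound $R(h)$. It also contains at least two fixed points. This adds one to the bound $N(h)$ if $\chi(S)<0$, and two if $S$ is an annulus. We have proved the lower bounds in Theorems \ref{main} and \ref{fluxthm}.

\subsection{Construction of maps using closed one-forms}

Sharpness in Theorem \ref{main} follows from the examples of \cite{c2}. For Theorem \ref{fluxthm} we must also prescribe the flux. Say that a closed one-form has a zero of \emph{type $j$} if it equals $d\re(z^j)$ in a local complex coordinate. A zero of type $1$ means no zero. The next lemma is a version for surfaces with boundary of the theorem of Farber and Sch\"utz on closed one-forms with at most one zero \cite{fs}.

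\begin{lemma}\label{forms}
Let $S$ be a compact connected oriented surface with boundary and $\chi(S)\leq0$, and let $\xi\in H^1(S;\RR)$. There is a closed one-form in the class $\xi$ which is positive on some outward vector field along $\del S$, and whose zeros are:
\begin{enumerate}
\item one zero of type $1-\chi(S)$, if $\xi\neq0$;
\item one nondegenerate minimum and one zero of type $2-\chi(S)$, if $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S$ as a thickened graph with one vertex $x$ and $1-\chi(S)$ loops.

Suppose $\xi\neq0$. If $\xi$ vanishes on some loop, then an end of such a loop is adjacent at $x$ to an end of a loop on which $\xi\neq0$. Slide the first over the second. After finitely many slides $\xi$ is nonzero on every loop, and we orient the loops so that it is positive.

If $\xi=0$, add an edge from a new vertex $y$ to $x$. As long as a loop remains, some end of a loop is adjacent at $x$ to an edge from $y$, and we slide it along that edge. We finish with $2-\chi(S)$ edges, all oriented from $y$ to $x$.

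In either case let $j$ be the number of edges. Thicken $x$ to a unit disk carrying the form $\epsilon\,d\re(z^j)$, and thicken $y$, if present, to a unit disk carrying $\epsilon\,d|z|^2$. Call a boundary point \emph{bad} if the form there is a nonpositive multiple of the outward conormal. The required vector field exists if there are no bad points. So far the bad points are the $j$ minima of $\re(z^j)$ on the unit circle.

Attach a narrow band for each edge, leaving the disks along gradient lines. Let the heads of the bands cover the $j$ bad points, and put the tails where the gradient points outward. Such points occur between any two consecutive bad points, so we can realize the given cyclic order. Extend the form over each band as the differential of a function which increases strictly along the band. For small $\epsilon$, the total increases can be chosen to give the periods of $\xi$.

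The sides of the bands have no bad points. At a corner next to a head, the local primitive is strictly monotone along the boundary. At a corner next to a tail, its gradient points out of the disk and is tangent to the band. In both cases we can round the corner without creating bad points.
\end{proof}

For a closed one-form $\sigma$ on $\Sigma$ which vanishes near $\del\Sigma$, let $\psi_\sigma$ be the time-one map of the dual symplectic vector field. The Hamiltonian isotopy class of $\phi\circ\psi_\sigma$ depends only on $\xi=[\sigma]\in H^1(\Sigma;\RR)$. We call it the class \emph{of flux $\xi$ relative to $\phi$}. On this class $\Flux_f=\xi|_S$, so $A_f$ and $B_f$ are constant. We denote them by $A_\xi$ and $B_\xi$.

\begin{prop}\label{construct}
Suppose $h$ is not the identity class of a closed surface. For all sufficiently small $\xi$, the class of flux $\xi$ contains a map in $h$ with exactly $R(h)+2A_\xi$ fixed points, all nondegenerate. It also contains a map in $h$ with exactly $N(h)+A_\xi+B_\xi$ fixed points.
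\end{prop}

\begin{proof}
Start with $\phi_i$ from Proposition \ref{known}(2), taking $i=1$ for the first map and $i=2$ for the second. Enlarge each one-sided component $S$ to $S^+$ by adding short collars in the adjacent twist annuli, with outward coordinate $q$. Near $S^+$ we have $\phi_i=\psi_{dK}$, where $K$ vanishes on $S$ and $\del_qK$ has the same nonzero sign on all the open collars. We treat the case $\del_qK>0$. In the other case, apply Lemma \ref{forms} to $-\xi$ and negate the form.

The function $K$ is flat along $\del S$, so by shortening the collars we may assume it is $C^2$-small near $S^+$. Extend these functions to one function $K$ on $\Sigma$, vanishing near $\del\Sigma$ and near the finitely many other fixed points of $\phi_i$.

By Lemma \ref{forms} there is a closed form $\beta_S$ on $S^+$, in the class $\xi|_S$, with $\beta_S(\del_q)>0$ on the collars and with the stated zeros in $\Int S$. We can take it to be small. If $\xi|_S=0$, simply rescale it. For nonzero classes, a form which works for one class yields forms for all nearby classes, by adding small closed forms vanishing near its zero. Compactness of the unit sphere in $H^1(S;\RR)$ and rescaling then give $\|\beta_S\|_{C^1}\leq\mathrm{const}\cdot|\xi|$.

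When $i=1$, we also split a zero of type $j\ge3$ into $j-1$ nondegenerate saddles. To do so, add a small cut-off multiple of $\re z$ to the local primitive.

Extend the $\beta_S$ to a closed form $\beta$ on $\Sigma$ in the class $\xi$, vanishing near $\del\Sigma$ and near the other fixed points of $\phi_i$. We can do this with $\|\beta\|_{C^1}\to0$ as $\xi\to0$: start from a representative depending linearly on $\xi$, and correct it by an exact form. Put
$$f=\phi_i\circ\psi_{dK}^{-1}\circ\psi_{dK+\beta}.$$
This map lies in $h$ and in the class of flux $\xi$, and it tends to $\phi_i$ as $\xi\to0$.

For small $\xi$, the fixed points of $f$ outside the $S^+$ are those of $\phi_i$. On $S^+$ we have $f=\psi_{dK+\beta}$. A $C^1$-small vector field has no nonconstant orbit of period one \cite{yo}. So the fixed points in $S^+$ are the zeros of $dK+\beta$, which are the zeros of $\beta_S$. Nondegenerate zeros give nondegenerate fixed points.

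If $\xi|_S\neq0$, there are $|\chi(S)|$ of these for $i=1$ and $\min(1,|\chi(S)|)$ for $i=2$. If $\xi|_S=0$, there are $|\chi(S)|+2$ and $2$ respectively. Summing over Nielsen classes gives the result.
\end{proof}

This completes the proof of Theorem \ref{fluxthm}. A generic $\xi$ is nonzero on every one-sided component which is not separating, so that $A_\xi=A$ and $B_\xi=B$. The proposition thus also gives examples for Theorem \ref{main} in every class it covers.

\section{Chain recurrence and large flux}\label{further}

\subsection{Chain recurrent maps}

\begin{proof}[Proof of Theorem \ref{chain}]
For the lower bound it suffices to show that $f$ has a fixed point in $\eta_S$ whenever $S$ is a one-sided separating annulus. Suppose not. Then $\tilde f$ has a barrier, by Theorem \ref{alternative}.

Put $L^\pm=u+v^\pm$, with $u$ as in \eqref{exact} and $v^\pm$ as in Lemma \ref{push}. These functions are integer-valued and satisfy $L^-\circ f\geq L^+\geq L^-$. Choose $x$ with $k=L^+(f(x))>L^+(x)$. The set $F=\{L^+\geq k\}$ is closed, and $f$ maps it into its open subset $\{L^-\geq k\}$. Sufficiently fine pseudo-orbits therefore cannot leave $F$. Since $f(x)\in\Int F$ or $f^2(x)\in\Int F$, while $x\notin F$ and $f(x)\in F$, every sufficiently fine pseudo-orbit from $x$ is in $F$ from its second step on, and does not return to $x$ at its first step. So $x$ is not chain recurrent, a contradiction.

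For the upper bound, the case $A=0$ is covered by \cite{c2}. Otherwise take the second map $f$ of Proposition \ref{construct}, with $\xi$ generic. It has $N(h)+A+B$ fixed points. We remove one in each one-sided separating component $S$.

On $S^+$, the map $f$ is the time-one map of a Hamiltonian $H$. Up to sign, $H$ increases outward along the collars, and its critical points are a minimum and a point $x$ of type $j\geq2$. Taking $\beta_S$ small, we have $H>H(x)$ on $\del S^+$. So $\{H<H(x)\}$ is an invariant open disk. Its closure is obtained from a closed disk by identifying $j$ boundary points, the \emph{corners}, to $x$. On this closed disk, $f$ moves the points of all $j$ boundary arcs in the same direction.

Identify the closed disk minus one corner with $\RR\times[0,\infty)$. We may do this so that the boundary map $g_0$ satisfies $g_0(s)\geq s$, with equality only at the other corners. Replace $f$ on the disk by
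$$(s,t)\mapsto(g_0(s)+t,\,t).$$
This has the same boundary values, so the mapping class is unchanged. It has no interior fixed point. Every orbit in the disk converges to $x$ in both directions, and so is chain recurrent. Outside these disks the map still preserves area, so recurrent points are dense there. The chain recurrent set is closed, so it is all of $\Sigma$. The new map has $N(h)+B$ fixed points.
\end{proof}

\subsection{Large flux on the one-holed torus}

\begin{proof}[Proof of Theorem \ref{torus}]
The standard form has a single fixed component $S$, which is one-sided with $\chi(S)=-1$. The case $\xi=0$ is thus part of Theorem \ref{fluxthm}. Let $\xi\ne0$, and put $d=d(\xi)$ and $n=\lfloor d\rfloor$.

We begin with the lower bound. The class $\eta_S$ contains a fixed point, so we may assume $n\geq1$. Collapse $\del\Sigma$ to a point $z$. Then $f$ induces a homeomorphism $g$ of $\RR^2/\ZZ^2$ which is isotopic to the identity and preserves the image $\mu$ of the area measure. Let $\tilde g$ be the lift which fixes the lifts of $z$. Then $\eta_S\subset Z(\tilde g)$.

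Let $\rho\in\RR^2$ be the $\mu$-average of $\tilde g-\mathrm{id}$. By \S\ref{flux}, $\Flux_f(\alpha)=\langle\alpha,\rho\rangle$, where the bracket is the intersection pairing. Hence $\rho=d\,a$ for a primitive $a\in\ZZ^2$.

For $1\leq k\leq n$, consider the natural lift $\tilde g_k=\tilde g-ka$. Suppose it has a barrier $\Gamma$, in the class $\alpha$. The function $w^+$ differs from $\langle\alpha,\cdot\rangle$ by a bounded periodic function. So Lemma \ref{positive} gives
$$0\leq c_\Gamma(z)=-k\langle\alpha,a\rangle,\qquad 0<\int c_\Gamma\,d\mu=(d-k)\langle\alpha,a\rangle.$$
These inequalities are incompatible, since $0<k\le d$. By Theorem \ref{alternative}, the absolute indices in $Z(\tilde g_k)$ sum to at least four. The sets $Z(\tilde g_k)$ are disjoint from each other and from $Z(\tilde g)$, which contains $z$. So $f$ has at least $1+4n$ fixed points.

For the upper bound, start with the linear one-form in the class $\xi$ on the torus. Modify it in a small disk to create an extremum and a saddle, with heights as close as we wish. The saddle has a homoclinic loop bounding a disk of closed leaves about the extremum. Remove a smaller disk bounded by one of these leaves. This gives a closed form $\beta$ on $\Sigma$ with one saddle, and an annulus $O$ of closed leaves between $\del\Sigma$ and the loop. The choice of maximum or minimum determines the direction of the boundary rotation, and we choose it to agree with $h$.

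By Moser's theorem we are free to choose any area form of total area one. For each choice, the time-one map of the vector field dual to $\beta$ has flux $\xi$. The period of a closed leaf is the derivative of area with respect to a primitive $s$ of $\beta$. We will make the period greater than one throughout $O$. This puts the map in $h$, and it requires little area because $O$ has small height.

If $d=0$, there are no other closed leaves, and the saddle is the only fixed point.

If $d>0$, the remaining closed leaves form a cylinder $0<s<d$, and their period $\Pi(s)$ tends to infinity at both ends. Choose $\Pi_0$ with $1/(n+1)<\Pi_0<1/d$. Start with an area form of very small total area, and add nonnegative forms supported in compact subcylinders. In this way we arrange that:
\begin{itemize}
\item $\Pi\geq\Pi_0$, with equality outside two short end intervals;
\item $\Pi$ takes each value $1,\frac12,\dots,\frac1n$ exactly twice, with nonzero derivative;
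\item the area of the cylinder is as close as we wish to $d\,\Pi_0<1$.
\end{itemize}
Put the remaining area in $O$. The fixed set of the time-one map then consists of the saddle and $2n$ circles. Near each circle the map is an integrable twist with nonzero shear. A small Hamiltonian perturbation replaces each circle by two nondegenerate fixed points, leaving $1+4n$ in all.
\end{proof}

\end{document}
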